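\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Im}{\mathop\mathrm{Im}\nolimits}

\begin{document}

\title{A short proof of the orthogonality relation for polynomials
  associated with Coulomb wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent A short proof is given that the Coulomb analogues of the
  Lommel polynomials are orthogonal on the reciprocal zeros of the
  regular Coulomb wave function. The whole range of parameters
  treated by \v{S}tampach and \v{S}\v{t}ov\'\i\v{c}ek is covered. The
  relation is read off from the Taylor coefficients of one identity,
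  which follows from Hadamard's factorization theorem by induction on
  the degree. No spectral theory, moment theory or asymptotics of the
  polynomials is used, and a possible mass at the origin needs no
  separate treatment. As a consequence, the Jacobi matrix associated
  with the derivative of the Coulomb wave function is shown to be
  invertible, as those authors conjectured.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification}: 33C47, 33C15, 42C05

\section{Introduction}

In \cite{SS14}, \v{S}tampach and \v{S}\v{t}ov\'\i\v{c}ek studied the
orthogonal polynomials (OPs) attached to the Jacobi matrix by which
Ikebe \cite{Ikebe} had computed the zeros of the regular Coulomb wave
function $F_L(\eta,\rho)$. With
\begin{equation}
  w_{j}=\frac{\sqrt{(j+1)^{2}+\eta^{2}}}{(j+1)\sqrt{(2j+1)(2j+3)}}\,,
  \qquad \lambda_{j}=-\frac{\eta}{j(j+1)}\,,\qquad j=L+1,L+2,\dots,
  \label{eq:w_lambda}
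\end{equation}
the polynomials $P_n(z)=P_n^{(L)}(\eta;z)$ are defined by $P_0=1$ and
\begin{equation}
  zP_{n}(z)=w_{L+n}P_{n-1}(z)+\lambda_{L+n+1}P_{n}(z)
  +w_{L+n+1}P_{n+1}(z),\quad n\in\mathbb{Z}_{+}.
  \label{eq:P_recur}
\end{equation}
Here $\mathbb{Z}_+=\{0,1,2,\dots\}$, and in all three-term relations
the term with index $n-1$ is omitted for $n=0$. The function
$F_L(\eta,\rho)$ is a constant multiple of $\rho^{L+1}\phi_L(\rho)$,
where
\begin{equation}
  \phi_{L}(\rho)=e^{-i\rho}\,{}_{1}F_{1}(L+1-i\eta,2L+2,2i\rho).
  \label{eq:phi}
\end{equation}
The main result of \cite{SS14}, Proposition~14 there, says that the
$P_n$ are orthogonal with respect to the measure with masses
$\rho_{L,k}^{\,-2}$ at the points $\rho_{L,k}^{\,-1}$, where
$\rho_{L,k}$ runs over the zeros of $\phi_L$. The parameters are
subject to
\begin{equation}
  \eta\in\mathbb{R},\qquad L>-3/2,\qquad L\neq-1\ \text{ if }\ \eta\neq0.
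  \label{eq:range}
\end{equation}

The proof in \cite{SS14} relies on the theory of characteristic
functions of Jacobi matrices \cite{SS13} and on the evaluation of such
a function in \cite{SS15}. The masses are found as residues of the
Weyl function, and a mass at the origin is then excluded by computing
a Hilbert--Schmidt norm. The same OPs had appeared earlier in Wimp's
work on Pad\'e approximants \cite{Wimp}, whose approach is the
inversion of a Stieltjes transform; we rely here on the accounts in
\cite{Baricz,Chung}. Both proofs start from the recurrence and
reconstruct its measure. Our aim is to show that it is much quicker to
start from the sum over the zeros. The Cauchy transform of $P_n$
against this sum can be evaluated by induction, and it visibly
vanishes to the order that orthogonality requires.

The ingredients are not new. That the order of vanishing of such a
transform expresses orthogonality is a classical principle of Pad\'e
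approximation, and arguments of this type were used for the Lommel
polynomials and their relatives in \cite{Dickinson,DPW}, see also
\cite{Goldberg}. The first step of our induction is Wimp's
Mittag-Leffler expansion, which Baricz \cite[Lemma~1]{Baricz} deduced
from the Hadamard product. The closest earlier work is that of Baricz
and \v{S}tampach \cite{BS}. They derive the Hankel determinants of the
power sums of the reciprocal zeros from \cite{SS14}, remark that the
correspondence theory of continued fractions, applied to
$\phi_L'/\phi_L$, would serve as well, and recover the reality of the
zeros from Grommer's theorem. In the proof below, the induction takes
the place of the continued fraction theory and of the determinants,
and one integration takes the place of Grommer's theorem.

Apart from Kummer's differential equation and basic analysis, we quote
only Hadamard's factorization theorem. The required properties of
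$\phi_L$ are proved in Section~\ref{sec:prelim}, and the orthogonality
relation in Section~\ref{sec:OG}. The last section, which is not
needed for the proof, settles a conjecture from \cite{SS14}.

\section{Preliminaries on the function $\phi_L$}\label{sec:prelim}

\subsection{Two contiguous relations}

We assume (\ref{eq:range}) throughout; this condition is preserved
under $L\mapsto L+1$. Put
\[
b_L=\frac{\eta}{L+1}\,,\qquad
\kappa_L=\frac{1+b_L^{2}}{2L+3}>0.
\]
In the case $L=-1$, $\eta=0$, all formulas are understood as limits in
$L$ with $\eta=0$ fixed, so that $b_{-1}=\lambda_0=0$ and
$\phi_{-1}(\rho)=\cos\rho$. In this notation (\ref{eq:w_lambda})
becomes
\begin{equation}
  \lambda_{L+1}=-\frac{b_L+b_{L+1}}{2L+3}\,,\qquad
  w_{L+1}^{2}=\frac{\kappa_{L+1}}{2L+3}\,.
  \label{eq:w_lambda_b}
\end{equation}
By (\ref{eq:phi}) and Kummer's equation, the entire function $\phi_L$
satisfies
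\begin{equation}
  \rho\,(\phi_L''+\phi_L)+(2L+2)\phi_L'-2\eta\phi_L=0,\qquad
  \phi_L(0)=1,\quad\phi_L'(0)=b_L.
  \label{eq:ODE}
\end{equation}

The next two relations are well known \cite[\S14.2]{AS}. They are
usually stated for integer $L$, so we include a proof by the usual
factorization method.

\begin{lemma}\label{lem:contig}
  One has
  \begin{align}
    \phi_L'&=b_L\phi_L-\kappa_L\,\rho\,\phi_{L+1},\label{eq:der}\\
    \phi_{L+1}&=\phi_L+\lambda_{L+1}\,\rho\,\phi_{L+1}
    +w_{L+1}^{2}\,\rho^{2}\phi_{L+2}.\label{eq:three}
  \end{align}
\end{lemma}

\begin{proof}
  Write $\phi,b,\kappa$ for $\phi_L,b_L,\kappa_L$, and define an
  entire function $\psi$ by $\phi'-b\phi=-\kappa\rho\psi$. Equation
  (\ref{eq:ODE}) and an application of $\partial_\rho+b$ to this
  definition give, respectively,
  \[
  \phi''+\phi=(2L+2)\kappa\psi,\qquad
  \phi''-b^2\phi=-\kappa(\psi+\rho\psi'+b\rho\psi).
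  \]
  Subtracting and dividing by $\kappa$ we get
  \begin{equation}
    (2L+3)\phi=\rho\psi'+(2L+3+b\rho)\psi.
    \label{eq:lower}
  \end{equation}
  Hence $\psi(0)=1$. Applying $\partial_\rho-b$ to (\ref{eq:lower})
  yields
  \[
  -(1+b^2)\rho\psi=\rho\psi''+(2L+4)\psi'-2\eta\psi-b^2\rho\psi,
  \]
  which is the differential equation of $\phi_{L+1}$. The Taylor
  coefficients of an entire solution of this equation obey
  $(j+1)(j+2L+4)c_{j+1}=2\eta c_j-c_{j-1}$, with $c_{-1}=0$, and so
  are determined by $c_0$. Thus $\psi=\phi_{L+1}$, which proves
  (\ref{eq:der}). To obtain (\ref{eq:three}), insert
  $\psi'=b_{L+1}\phi_{L+1}-\kappa_{L+1}\rho\phi_{L+2}$ into
  (\ref{eq:lower}) and use (\ref{eq:w_lambda_b}).
\end{proof}

\subsection{The zeros and the Hadamard product}

The following argument is a variant of Lommel's proof that the zeros
of Bessel functions are real \cite[\S15.25]{Watson}.

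\begin{lemma}\label{lem:zeros}
  All zeros of $\phi_L$ are real, nonzero and simple.
\end{lemma}

\begin{proof}
  Let $\phi_L(s)=0$. Then $s\neq0$, so $s$ is a regular point of
  (\ref{eq:ODE}) and hence a simple zero. For $0\leq t\leq1$ put
  $u(t)=\phi_L(ts)$, $v(t)=\phi_L'(ts)$ and $h=\Im(u\bar v)$. Since
  $u'=sv$ and $v'=-su+(2\eta u-(2L+2)v)/t$, we have
  \[
  \big(t^{2L+2}h\big)'=t^{2L+2}\big(|u|^2+|v|^2\big)\Im s,\qquad 0<t\leq1.
  \]
  Now $h(1)=0$ and $h(0)=\Im b_L=0$. In particular,
  $t^{2L+2}h=O(t^{2L+3})\to0$ as $t\to0$. Integration over $(0,1)$
  therefore gives $\Im s=0$.
\end{proof}

We use Hadamard's theorem in the following form
\cite[Chp.~5, Theorems~2.1 and~5.1]{SteinShakarchi}. Let $f$ be
entire, $f(0)=1$ and $|f(\rho)|\leq e^{C|\rho|}$ for some $C$. Let
$x_k$ be the reciprocals of its zeros, repeated according to
multiplicity. Then $\sum_k|x_k|^2<\infty$ and, locally uniformly,
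\[
f(\rho)=e^{f'(0)\rho}\prod_k(1-x_k\rho)\,e^{x_k\rho}.
\]
This applies to $\phi_L$. Indeed, it is clear for $\cos\rho$, and
otherwise the series in (\ref{eq:phi}) gives
$|\phi_L(\rho)|\leq e^{(1+2M)|\rho|}$ with
$M=\sup_{j\in\mathbb{Z}_+}|L+1-i\eta+j|/|2L+2+j|<\infty$.

From now on $\rho_{L,1},\rho_{L,2},\dots$ are the zeros of $\phi_L$,
and $x_k=\rho_{L,k}^{\,-1}$. Taking the logarithmic derivative of the
product and using (\ref{eq:der}) we find that, near $\rho=0$,
\begin{equation}
  \sum_k\frac{x_k^{2}}{1-x_k\rho}
  =\frac1\rho\left(b_L-\frac{\phi_L'(\rho)}{\phi_L(\rho)}\right)
  =\kappa_L\,\frac{\phi_{L+1}(\rho)}{\phi_L(\rho)}\,.
  \label{eq:ML}
\end{equation}

\section{The orthogonality relation}\label{sec:OG}

As in \cite{SS14}, let $R_n^{(L)}(\eta;\rho)=P_n^{(L)}(\eta;\rho^{-1})$.

\begin{theorem}\label{thm:OG}
  Assume (\ref{eq:range}). Then $\phi_L$ has infinitely many zeros,
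  all real and simple, and for all $m,n\in\mathbb{Z}_+$,
  \begin{equation}
    \sum_{k=1}^{\infty}\rho_{L,k}^{\,-2}\,
    R_{n}^{(L)}(\eta;\rho_{L,k})R_{m}^{(L)}(\eta;\rho_{L,k})
    =\frac{1}{2L+3}\left(1+\frac{\eta^2}{(L+1)^2}\right)\delta_{mn},
    \label{eq:OG}
  \end{equation}
  the series being absolutely convergent.
\end{theorem}

\begin{proof}
  Put $W_0=1$ and $W_n=w_{L+1}\cdots w_{L+n}$. Since
  $\sum_kx_k^2<\infty$, all series below converge absolutely and
  uniformly on a disc about $0$ in which $|x_k\rho|\leq1/2$ for all
  $k$. We claim that, on this disc,
  \begin{equation}
    \sum_k\frac{x_k^{2}\,P_n(x_k)}{1-x_k\rho}
    =\kappa_LW_n\,\rho^{n}\,\frac{\phi_{L+n+1}(\rho)}{\phi_L(\rho)}\,,
    \qquad n\in\mathbb{Z}_+.
    \label{eq:key}
  \end{equation}
  For $n=0$ this is (\ref{eq:ML}). It thus suffices to check that both
  sides satisfy
  \begin{equation}
    y_n(\rho)=y_n(0)+\rho\,\big(w_{L+n}y_{n-1}(\rho)
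    +\lambda_{L+n+1}y_n(\rho)+w_{L+n+1}y_{n+1}(\rho)\big),
    \label{eq:y_recur}
  \end{equation}
  because this relation determines $y_{n+1}$ from its predecessors.
  For the left side, use $1/(1-x_k\rho)=1+\rho x_k/(1-x_k\rho)$ and
  (\ref{eq:P_recur}). For the right side, write (\ref{eq:three}) with
  $L+n$ in place of $L$ and multiply it by
  $\kappa_LW_n\rho^n/\phi_L$. The term containing $\phi_{L+n}$ then
  equals $\kappa_L=y_0(0)$ if $n=0$, and it equals
  $\rho w_{L+n}y_{n-1}$ if $n\geq1$, in which case $y_n(0)=0$. This
  proves (\ref{eq:key}).

  The right side of (\ref{eq:key}) is
  $\kappa_LW_n\rho^n+O(\rho^{n+1})$. Comparing the coefficients of
  $\rho^j$ we get
  \[
  \sum_kx_k^{2}\,P_n(x_k)\,x_k^{\,j}=\kappa_LW_n\,\delta_{jn},
  \qquad 0\leq j\leq n.
  \]
  By (\ref{eq:P_recur}), $P_m$ has degree $m$ and leading coefficient
  $1/W_m$. Hence $\sum_kx_k^2P_n(x_k)P_m(x_k)=\kappa_L\delta_{mn}$ for
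  $m\leq n$, and by symmetry for all $m,n$. This is (\ref{eq:OG}).
  The zeros are real and simple by Lemma~\ref{lem:zeros}. They are
  infinite in number because the vectors $(x_kP_n(x_k))_k$,
  $n\in\mathbb{Z}_+$, are nonzero and mutually orthogonal.
\end{proof}

\begin{remark}
  A mass $c$ at the origin would add the constant $c$ to the left side
  of (\ref{eq:ML}), that is, a factor $e^{-c\rho^2/2}$ to the product
  for $\phi_L$. The exponential bound on $\phi_L$ leaves no room for
  such a factor, and this is why the origin never enters the proof.
\end{remark}

\section{Invertibility of the Jacobi matrices $J_L$ and $\tilde J_L$}

Let $J_L$ be the bounded Jacobi operator on $\ell^2(\mathbb{Z}_+)$
which acts on the canonical basis by
\[
J_Le_n=w_{L+n}e_{n-1}+\lambda_{L+n+1}e_n+w_{L+n+1}e_{n+1}.
\]
For $L>-1/2$, the matrix associated with $\partial_\rho F_L(\eta,\rho)$
is the bordered matrix
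\[
\tilde J_L=\begin{pmatrix}\tilde\lambda_L&\tilde w_L\,e_0^{T}\\
  \tilde w_L\,e_0&J_L\end{pmatrix},\qquad
\tilde\lambda_L=-\frac{\eta}{(L+1)^2}\,,\quad
\tilde w_L=\sqrt{\frac{2L+1}{L+1}}\;w_L>0,
\]
with $w_L$ given by the formula in (\ref{eq:w_lambda}). As in
\cite{SS14}, invertible means having a trivial kernel. This property
was proved for $J_L$ in \cite[Corollary~15]{SS14} and conjectured for
$\tilde J_L$ in \cite[Remark~17]{SS14}. Both statements follow from
Theorem~\ref{thm:OG}.

\begin{corollary}
  The operator $J_L$ is invertible in the range (\ref{eq:range}), and
  $\tilde J_L$ is invertible for all $L>-1/2$ and $\eta\in\mathbb{R}$.
\end{corollary}

\begin{proof}
  By (\ref{eq:OG}), the rule $(Ve_n)_k=\kappa_L^{-1/2}x_kP_n(x_k)$
  defines an isometry $V:\ell^2(\mathbb{Z}_+)\to\ell^2(\mathbb{N})$.
  By (\ref{eq:P_recur}) and continuity, $(VJ_Lv)_k=x_k(Vv)_k$ for all
  $v\in\ell^2(\mathbb{Z}_+)$. Suppose $J_Lv=ce_0$ with
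  $c\in\mathbb{C}$. Then $(Vv)_k=c\,\kappa_L^{-1/2}$ for every
  $k\in\mathbb{N}$. A square summable constant sequence vanishes, so
  $c=0$ and $v=0$. In particular, $J_L$ has a trivial kernel. If
  $(a,v)$ lies in the kernel of $\tilde J_L$, then
  $J_Lv=-\tilde w_La\,e_0$, whence $a=0$ and $v=0$.
\end{proof}

\end{document}
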